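# Almost uniformly most powerful tests of stochastic dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether one law on $[0,\infty)$ dominates another at a given order $k\ge1$, with no assumptions on moments, supports or continuity. We determine how small $\alpha'$ must be for a single test of level $\alpha$ to be at least as powerful, at every alternative, as every test of level $\alpha'$. For independent samples of comparable sizes and total size $N$, the answer is $\alpha'=N^{-1/2+o(1)}$. For $n$ matched pairs it is $\exp(-\Theta(n^{1/3}))$. The nonparametric likelihood ratio test attains both bounds. The proof combines a finite-sample version of Hoeffding's optimality theorem, valid for convex hypotheses on general sample spaces, with a Wilks theorem that is uniform over the null hypothesis. Consequently, any violation of dominance that a tailor-made test detects with $n_0$ observations is detected by one fixed procedure with $O(n_0\log n_0)$ independent observations, or $O(n_0^{3/2})$ pairs. Neither the power of the logarithm nor the exponent $3/2$ can be lowered.

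## 1. The problem and previous results

Fix a real $k\ge1$ and put $h_t(x)=(1-x/t)^{k-1}\mathbf 1\{x<t\}$. Write $Fv=\int v\,dF$. For laws $F,G$ on $[0,\infty)$, define
$$F\succeq_kG\iff Fh_t\le Gh_t\quad\text{for all }t>0.$$
This is stochastic dominance of order $k$. We test $F\succeq_kG$ against its complement in two designs.

- **Independent samples:** $X_1,\dots,X_n\sim F$ and $Y_1,\dots,Y_m\sim G$, with $N=n+m$.
- **Matched pairs:** $n$ i.i.d. pairs $(X_i,Y_i)$, with marginals $F,G$ and arbitrary dependence within a pair.

A test is a measurable function of the data with values in $[0,1]$. It has *level* $\alpha$ if its expectation is at most $\alpha$ under every null law, at the given sample size.

Lando and Legramanti [14] introduced tests based on the Lorenz P-P plot because the classical second-order tests require bounded support and miss some departures from dominance. In their simulations, each of the tests compared performs poorly against some alternative that another detects easily. This raises the question studied here: is there one valid test that does nearly as well, at every alternative, as the best test designed for that alternative?

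The strongest previous results that I know are as follows.

*Validity and consistency.* The tests in [3, 7, 16] are asymptotically valid under regularity conditions. The results of [14] require densities and more than two moments. Arnold, Choe, Scarsini and Tsetlin [2] construct sequential tests for first- and higher-order dominance that are valid in finite samples and have power one, assuming only a lower bound on the support. Their first-order bets are growth-optimal for each threshold $t$ separately.

*Efficiency.* For $k=1$, Inglot, Ledwina and Ćmiel [11] show that a weighted rank test is at least as efficient as the Kolmogorov–Smirnov test along a large class of paths of alternatives. Robertson and Wright [17] give the likelihood ratio theory for $k=1$ on a fixed finite support. There are recent finite-sample power bounds for a single mean constraint [20] and for a specified class of alternatives [21].

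*Universal optimality.* Hoeffding [10] proved that, on a finite alphabet, the likelihood ratio test has the best error exponent against all alternatives at once. The extensions to general spaces and moment conditions in [6, 12, 19] also concern limiting exponents. They need smoothed rejection regions or restrictions on the laws.

None of these results compares a test of dominance with the finite-sample power envelope at all alternatives.

## 2. Results

For $\alpha\in(0,1)$, let $\Pi_\alpha$ be the infimum of the numbers $x>0$ for which some test $\psi$ of level $\alpha$ satisfies
$$E_Q\psi\ge E_Q\phi\quad\text{for every alternative }Q\text{ and every test }\phi\text{ of level }e^{-x}.$$
The competitor $\phi$ may be designed with full knowledge of $Q$. A uniformly most powerful test would give $\Pi_\alpha\le\log(1/\alpha)$.

**Theorem 1.** *Fix $k\ge1$ and $\alpha\in(0,1)$.*

*(a) For independent samples with $n/m$ bounded away from $0$ and $\infty$,*
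$$\Pi_\alpha=\tfrac12\log N+O\big(\sqrt{\log N}\big).$$

*(b) For matched pairs, $\Pi_\alpha=\Theta(n^{1/3})$.*

### A finite-sample Hoeffding theorem

The first ingredient is not specific to dominance. Consider $J$ independent i.i.d. samples of sizes $n_1,\dots,n_J$, with values in standard Borel spaces $\mathcal X_j$, and put $N=\sum n_j$. Let the null hypothesis $\mathcal H$ be a convex set of tuples of laws $(P_1,\dots,P_J)$. The log likelihood ratio statistic is
$$\Lambda=\inf_{P\in\mathcal H}\sum_jn_j\,\mathrm{KL}(\hat P_j\,\|\,P_j),$$
where the $\hat P_j$ are the empirical laws. Assume that $\Lambda$ is measurable and that, for some $b\ge0$:

**(A)** For every $j$ and $x\in\mathcal X_j$, some $P\in\mathcal H$ has $n_jP_j\{x\}\ge Ne^{-b}$.

For dominance with independent samples, (A) holds with $b=\log(N/\min(n,m))$, by taking $F=G=\delta_x$. For pairs, $J=1$ and (A) holds with $b=\log2$, by taking $\frac12(\delta_{(x,y)}+\delta_{(y,x)})$. Measurability follows from Lemma 6 below.

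**Theorem 2.** *(a) Let $c\ge0$ and $0<\pi\le\frac12$, and suppose that*
$$\sqrt{\log(1/\alpha')}\ \ge\ \sqrt c+2\sqrt{(2+b)\log(2/\pi)}.$$
*Then every test $\phi$ of level $\alpha'$ satisfies, for every tuple of laws $Q$,*
$$E_Q\phi\le\max\{Q(\Lambda>c),\,\pi\}.$$

*(b) Conversely, let $\alpha',\pi\in(0,1)$. Suppose that a test $\psi$ satisfies $E_Q\phi\le\max\{E_Q\psi,\pi\}$ for all $Q\notin\mathcal H$ and all $\phi$ of level $\alpha'$. Then $\psi=1$ whenever $\Lambda>\log(1/\alpha')$.*

Part (a) compares powers exactly, and contains no measure of the size of the sample space. Part (b) says that any test with such a property contains a likelihood ratio rejection region.

Let $c_\alpha$ be the least $c\ge0$ with $\sup_{P\in\mathcal H}P(\Lambda>c)\le\alpha$. The test $\max(\mathbf 1\{\Lambda>c_{\alpha/2}\},\alpha/2)$ has level $\alpha$, so Theorem 2 gives
$$\sqrt{c_\alpha}\ \le\ \sqrt{\Pi_\alpha}\ \le\ \sqrt{c_{\alpha/2}}+2\sqrt{(2+b)\log(4/\alpha)}.\tag{1}$$

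### The null distribution

The second ingredient is the behaviour of $\Lambda$ over the whole null hypothesis $F\succeq_kG$.

**Theorem 3.** *Let $k\ge1$.*

*(a) For independent samples of any sizes and every $\alpha\in(0,1)$,*
$$c_\alpha\le\Big(\sqrt{\log(1/\alpha)}+\sqrt{4+\log(nm)}\Big)^2.\tag{2}$$

*(b) For independent samples with $N\to\infty$ and $n/m$ bounded away from $0$ and $\infty$, and every real $x$,*
$$\sup_{F\succeq_kG}P\Big(2\Lambda>\log N+x\sqrt{3\log N}\Big)\longrightarrow1-\Phi(x),$$
*where $\Phi$ is the standard normal distribution function.*

*(c) For matched pairs, $c_\alpha\le C\alpha^{-4/3}n^{1/3}$ with a universal constant $C$. For fixed $\alpha$ and large $n$, also $c_\alpha\ge n^{1/3}/101$.*

Theorem 1 follows from (1) and Theorem 3(b),(c).

The threshold in (2) gives an explicit test that is valid for all sample sizes and all distributions. If $\log(1/\alpha)\gg\log N$, Theorem 2(a) applies to this test with $\pi=\frac12$ and $\log\alpha'/\log\alpha\to1$. This gives Hoeffding-type optimality at large-deviation and moderate-deviation levels, with no smoothing and no restriction on the laws.

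### Sample sizes

In the next theorem, take $m=n$ in the independent design.

**Theorem 4.** *(a) Let $\alpha,\beta>0$ with $\alpha+\beta<1$. There is a constant $C=C(\alpha,\beta)$ with the following property. Suppose that some level-$\alpha$ test with sample size $n_0$ has power at least $1-\beta$ at $Q$. Then the test $\{\Lambda>c_\alpha\}$ has power at least $1-\beta$ at $Q$ whenever*
$$n\ge Cn_0\log(2n_0)\ \ \text{(independent samples)},\qquad n\ge Cn_0^{3/2}\ \ \text{(pairs)}.$$
*The same holds if $c_\alpha$ is replaced by its upper bound from Theorem 3.*

*(b) Let $0<\varepsilon<\frac12$ and let $n$ be large. For every level-$\alpha$ test with sample size $n$, there is an alternative $Q$ at which its power is at most $\alpha+\varepsilon$, although some test of level $\varepsilon$ has power at least $1-\varepsilon$ at $Q$ with sample size*
$$n_0\le n/(\log n)^{1-\varepsilon}\ \ \text{(independent samples)},\qquad n_0\le n^{2/3+\varepsilon}\ \ \text{(pairs)}.$$

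For illustration, take independent samples with $G$ uniform on $[1,2]$ and $F=(1-\varepsilon)G+\varepsilon\delta_0$. The contamination moves the Lorenz P-P plot by $O(\varepsilon)$, which is below its sampling noise until $n$ is of order $\varepsilon^{-2}$. The valid test $\prod_i(1+h_1(X_i)-h_1(Y_i))\ge1/\alpha$ needs only $O(1/\varepsilon)$ observations. The likelihood ratio test therefore needs $O(\varepsilon^{-1}\log(1/\varepsilon))$.

The guarantees above do not give power against contiguous alternatives, and the threshold (2) can be conservative. One may, however, reject when either a preferred test rejects or $\Lambda>c_\delta$. This keeps all the power of the preferred test, adds the guarantees above, and raises the level by at most $\delta$.

## 3. Proof of Theorem 2

Fix finite nonempty sets $S_j\subset\mathcal X_j$. Let $S$ be their disjoint union and put $\Omega=\prod_jS_j^{n_j}$. Define
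$$\Delta=\Big\{\rho\in[0,\infty)^S:\sum_{x\in S_j}\rho_x=n_j\text{ for all }j\Big\}.$$
Let $\mathcal P$ be the closure of the set of vectors $(n_jP_j\{x\})_{j,\,x\in S_j}$ with $P\in\mathcal H$. It is compact and convex, and by (A) it contains a strictly positive vector.

For $p\in\mathcal P\cup\Delta$, let $\mathbb P_p$ be the product measure on $\Omega$ under which each observation in sample $j$ has weights $p_x/n_j$. A test $\phi$ of level $\alpha'$ satisfies $\int\phi\,d\mathbb P_p\le\alpha'$ for every $p\in\mathcal P$.

Put
$$D(\rho\|p)=\sum_x\rho_x\log(\rho_x/p_x),\qquad K(\rho)=\min_{p\in\mathcal P}D(\rho\|p).$$
The function $K$ is finite, convex and lower semicontinuous on $\Delta$. If $\omega\in\Omega$ has count vector $\hat\rho(\omega)$, then $\Lambda(\omega)=K(\hat\rho(\omega))$.

Part (i) of the next lemma is the standard property of a reverse information projection; see [15].

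**Lemma 5.** *Let $\rho\in\Delta$ be strictly positive and let $p$ attain $K(\rho)$. Put $z_x=\log(\rho_x/p_x)$ and $\ell(\omega)=\sum_x\hat\rho_x(\omega)z_x$, so that $\mathbb P_\rho=e^\ell\,\mathbb P_p$. Then:*

*(i) $\sum_xp'_xe^{z_x}\le N$ for every $p'\in\mathcal P$;*

*(ii) $\ell\le\Lambda$ on $\Omega$;*

*(iii) $z_x\le b$ for all $x$, and $\sum_x\rho_xz_x^2\le(2+b)K(\rho)$.*

*Proof.* The derivative of $D(\rho\|p+t(p'-p))$ at $t=0$ is nonnegative, which is (i).

For $\rho'\in\Delta$ and $p'\in\mathcal P$, the inequality $\log t\le t-1$ gives
$$\sum_x\rho'_xz_x-D(\rho'\|p')\le\sum_xp'_xe^{z_x}-N.\tag{3}$$
Together with (i), this proves (ii).

Conditions (A) and (i) give $z_x\le b$. For $z\le b$ we have $z^2\le(2+b)(e^{-z}-1+z)$. This follows from Taylor's formula if $z\le0$, and from $e^{-z}\ge(2-z)/(2+z)$ if $z\ge0$. Finally,
$$\sum_x\rho_x(e^{-z_x}-1+z_x)=\sum_xp_x-N+K(\rho)\le K(\rho).\qquad\square$$

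### Part (a)

It suffices to treat finitely supported $Q$. To see this, draw $M$ observations from each $Q_j$, and let $Q^M$ be the tuple of their empirical laws. For any test $\chi$, the quantity $E_{Q^M}\chi$ is a V-statistic with bounded kernel, so it converges in probability to $E_Q\chi$ as $M\to\infty$. Apply this to $\phi$ and to $\mathbf 1\{\Lambda>c\}$.

Now let $S_j$ be the finite support of $Q_j$, and put $q_x=n_jQ_j\{x\}$. Set
$$B=2+b,\qquad y=\log(2/\pi),\qquad A=(\sqrt c+\sqrt{2B})^2.$$
Since $y\ge\log4$, we have $\sqrt2+\sqrt{y/2}\le2\sqrt y$. The hypothesis therefore implies
$$\log(1/\alpha')\ge\big(\sqrt A+\sqrt{By/2}\big)^2=A+\sqrt{2ABy}+By/2.\tag{4}$$

**Case 1: $K(q)\le A$.** Apply Lemma 5 with $\rho=q$. Under $Q$, the variable $\ell$ has mean $K(q)$. It is a sum of independent terms, each at most $b$, whose second moments sum to at most $AB$. Bernstein's inequality [5, Theorem 2.10] gives
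$$Q(\ell>t)\le e^{-y},\qquad\text{where }t=A+\sqrt{2ABy}+by/3.$$
By (4), $e^t\alpha'\le e^{-y}$. Hence $E_Q\phi\le e^t\alpha'+Q(\ell>t)\le\pi$.

**Case 2: $K>c$ throughout $\Delta$.** Then $Q(\Lambda>c)=1$.

**Case 3: $K(q)>A$ and $\min_\Delta K\le c$.** We show that $\{\Lambda>c\}$ contains a Neyman–Pearson region against $Q$ whose size is at least $\alpha'$.

Let $\rho$ minimize $D(\cdot\|q)$ on the compact convex set $\{K\le A\}$. Since $\min K<A$, Slater's condition holds. So there is $\theta\ge0$ such that $\rho$ minimizes $D(\cdot\|q)+\theta K$ on $\Delta$, and $\theta(K(\rho)-A)=0$. Since $K(q)>A$, we must have $\theta>0$, and thus $K(\rho)=A$.

The vector $\rho$ is strictly positive. Otherwise $D(\cdot\|q)$ would have derivative $-\infty$ at $\rho$ in the direction $q-\rho$, while the derivative of $K$ is at most $K(q)-K(\rho)$.

Take $p,z,\ell$ from Lemma 5. We have $K\le D(\cdot\|p)$, with equality at $\rho$. So $\rho$ also minimizes $D(\cdot\|q)+\theta D(\cdot\|p)$ on $\Delta$. Differentiating shows that $\log(\rho_x/q_x)+\theta z_x$ is constant on each $S_j$. Consequently, for some constant $\gamma>0$,
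$$\mathbb P_q=\gamma e^{(1+\theta)\ell}\,\mathbb P_p.\tag{5}$$

Under $\mathbb P_\rho$, the variable $\ell$ has mean $A$ and variance at most $AB$. By Chebyshev's inequality, the event $|\ell-A|<\sqrt{2AB}$ has $\mathbb P_\rho$-probability at least $\frac12$. On this event $\ell>c$, because $A-\sqrt{2AB}=\sqrt{Ac}\ge c$. Changing measure and using (4),
$$\mathbb P_p(\ell>c)\ge\tfrac12e^{-A-\sqrt{2AB}}\ge\alpha'.$$

Put $\chi=\mathbf 1\{\ell>c\}$. Pointwise, $(\chi-\phi)(e^{(1+\theta)\ell}-e^{(1+\theta)c})\ge0$. By (5),
$$E_Q(\chi-\phi)\ge\gamma e^{(1+\theta)c}\int(\chi-\phi)\,d\mathbb P_p\ge0.$$
Lemma 5(ii) now gives $Q(\Lambda>c)\ge E_Q\chi\ge E_Q\phi$. $\square$

### Part (b)

Put $t=\log(1/\alpha')$ and suppose that $\Lambda(\omega_0)>t$. Let $S_j$ be the set of values in the $j$th sample of $\omega_0$. Apply Lemma 5 to $\rho=\hat\rho(\omega_0)$, so that $\ell(\omega_0)=\Lambda(\omega_0)$.

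Lemma 5(i) and the arithmetic–geometric mean inequality give $E_P[e^\ell\mathbf 1_\Omega]\le1$ for all $P\in\mathcal H$. Hence $\phi=\mathbf 1\{\omega\in\Omega,\ \ell(\omega)>t\}$ has level $\alpha'$.

Let $Q_\theta$ be the tuple of laws on the sets $S_j$ with weights proportional to $e^{\theta z_x}$. It gives $\omega\in\Omega$ a probability proportional to $e^{\theta\ell(\omega)}$. Thus, as $\theta\to\infty$,
$$\frac{E_{Q_\theta}(1-\phi)}{Q_\theta\{\omega_0\}}\le|\Omega|\,e^{\theta(t-\ell(\omega_0))}\to0.$$
For large $\theta$ we have $E_{Q_\theta}\phi>\max(\alpha',\pi)$, so in particular $Q_\theta\notin\mathcal H$. The assumption on $\psi$ then gives
$$(1-\psi(\omega_0))\,Q_\theta\{\omega_0\}\le E_{Q_\theta}(1-\psi)\le E_{Q_\theta}(1-\phi).$$
Letting $\theta\to\infty$ yields $\psi(\omega_0)=1$. $\square$

## 4. Duality and the explicit critical value

Let $\mathcal V_1$ be the cone of continuous nonincreasing real functions on $[0,\infty]$. For $k>1$, let $\mathcal V_k\subset\mathcal V_1$ consist of the finite sums $\gamma_0+\sum_{i\ge1}\gamma_ih_{t_i}$ with $\gamma_0\in\mathbb R$ and $\gamma_i\ge0$. For every $k$, and also for laws on $[0,\infty]$, the relation $F\succeq_kG$ is equivalent to $Fv\le Gv$ for all $v\in\mathcal V_k$.

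The next lemma is a form of empirical likelihood duality. In the paired case, the factors that appear are e-variables of the kind used in [2].

**Lemma 6.** *For independent samples,*
$$\Lambda=\sup_{u\in\mathcal V_k,\ -n<u<m}\Big[\sum_i\log\Big(1+\frac{u(X_i)}n\Big)+\sum_j\log\Big(1-\frac{u(Y_j)}m\Big)\Big].\tag{6}$$
*For matched pairs,*
$$\Lambda=\sup_{v\in\mathcal V_k,\ v(0)-v(\infty)<1}\ \sum_i\log\big(1+v(X_i)-v(Y_i)\big).\tag{7}$$

*Proof.* Inequality (3) holds for any vector $z$. Applied to the logarithms displayed above, it gives "$\ge$" in both formulas.

For the reverse inequalities, apply Lemma 5 to the observed counts, and extend $e^z$ by zero off the observed values. For pairs, call the resulting function $e(x,y)$. For independent samples we obtain functions $f(x)$ and $g(y)$, and put $e(x,y)=(nf(x)+mg(y))/N$. In both cases $e$ is bounded and upper semicontinuous on $[0,\infty]^2$. Lemma 5(i) says that
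$$E\,e(X,Y)\le1\tag{8}$$
for every finite-valued pair $(X,Y)$ whose marginals are ordered by $\succeq_k$.

We claim that (8) also holds for such pairs with values in $[0,\infty]^2$. Replacing infinite values by finite ones cannot decrease $e$, so it suffices to do this while preserving the order. First replace $Y=\infty$ by $0$. Then $r(t)=1-Eh_t(Y)$ decreases to $0$ as $t\to\infty$. If $\delta=P(X=\infty)>0$, replace $X=\infty$ by an independent finite variable $T$ with
$$P(T\ge t)\ge\min(1,r(t)/\delta)\quad\text{for all }t>0.$$
If $r(t)\ge\delta$, this leaves $Eh_t(X)$ unchanged. If $r(t)<\delta$, the new $X$ satisfies $1-Eh_t(X)\ge\delta P(T\ge t)\ge r(t)$. This proves the claim.

Apply Sion's minimax theorem, with the maximum on the right taken over the compact set of all laws on $[0,\infty]^2$:
$$\inf_{v\in\mathcal V_k}\max_{x,y}\,[e(x,y)-v(x)+v(y)]=\max_P\inf_{v\in\mathcal V_k}E_P[e(X,Y)-v(X)+v(Y)]\le1.$$
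So for each $\varepsilon>0$, some $v\in\mathcal V_k$ satisfies $e(x,y)\le1+\varepsilon+v(x)-v(y)$ everywhere.

For pairs, use $v/(1+2\varepsilon)$ in (7). For independent samples, add a constant to $v$ so that $f\le1+\varepsilon+Nv/n$ and $g\le1+\varepsilon-Nv/m$, and use $u=Nv/(1+2\varepsilon)$ in (6). In each case the function is admissible and gives a value of at least $\Lambda-N\log(1+2\varepsilon)$. $\square$

For $k=2$, linear interpolation shows that knots at the observations suffice. Computing $\Lambda$ is then a finite-dimensional concave maximization.

For lower bounds we use the observation in [14] that large powers of the data turn second-order dominance into first-order dominance. Write $\Lambda_k$ to display the order.

**Lemma 7.** *In either design and for every $c$,*
$$\sup_{F\succeq_kG}P(\Lambda_k>c)\ge\sup_{F\succeq_1G}P(\Lambda_1>c).$$

*Proof.* On the data, any $v\in\mathcal V_1$ agrees with a function $\gamma_0+\sum\gamma_i\mathbf 1\{x<t_i\}$, with $\gamma_i\ge0$ for $i\ge1$, whose range lies within that of $v$. Also $h_{t^\theta}(x^\theta)\to\mathbf 1\{x<t\}$ as $\theta\to\infty$. By Lemma 6, $\liminf_\theta\Lambda_k(\omega^\theta)\ge\Lambda_1(\omega)$, where $\omega^\theta$ denotes the data raised to the power $\theta$. Taking powers preserves $\succeq_1$, and $\succeq_1$ implies $\succeq_k$. Fatou's lemma finishes the proof. $\square$

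### Proof of Theorem 3(a)

For i.i.d. uniform variables $U_i$, let $\Gamma_n=\sup_f\sum_{i\le n}\log f(U_i)$, where $f$ ranges over the positive nonincreasing densities on $(0,1)$.

Write $X_i=F^{-1}(U_i)$ and $Y_j=G^{-1}(1-U'_j)$. For $u$ as in (6), the ratios
$$\frac{1+u(X_i)/n}{1+Fu/n}\qquad\text{and}\qquad\frac{1-u(Y_j)/m}{1-Gu/m}$$
are nonincreasing densities evaluated at $U_i$ and $U'_j$. Under the null,
$$n\log(1+Fu/n)+m\log(1-Gu/m)\le Fu-Gu\le0.$$
Hence $\Lambda\le\Gamma_n+\Gamma'_m$, with independent summands.

We bound $\Gamma_n$ by the method of Groeneboom and Pyke [9]. Write $U_{(i)}=T_i/T_{n+1}$, where the $T_i$ are the partial sums of independent standard exponentials $E_i$. Given $f$, the numbers $y_i=nf(U_{(i)})/T_{n+1}$ are nonincreasing and satisfy $\sum_{i\le n}y_iE_i\le n$. Therefore
$$\sum_i\log f(U_i)\le\sum_{i\le n}(\log y_i-y_iE_i+1)+T_{n+1}-n.$$

Consider a face of the greatest convex minorant of $(T_i)_{0\le i\le n}$, with length $j$ and increment $T$. Summation by parts gives $\sum y_iE_i\ge(T/j)\sum y_i$ over this face. Since $\log y-yT/j+1\le-\log(T/j)$, we obtain
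$$\Gamma_n\le E_{n+1}+\sum_{\text{faces}}\big[T-j-j\log(T/j)\big].$$

By the Spitzer–Bohnenblust theorem (see [1]), the multiset of pairs $(j,T)$ has the law of the multiset of pairs $(|\mathcal C|,\sum_{i\in\mathcal C}E_i)$. Here $\mathcal C$ ranges over the cycles of an independent uniform permutation of $\{1,\dots,n\}$.

Let $0<\lambda<1$ and $\eta=1-\lambda$. For $T$ gamma distributed with shape $j$, integration gives
$$Ee^{\lambda[T-j-j\log(T/j)]}=\frac{w(\eta j)}{\eta\,w(j)}\le\frac1\eta,\qquad w(x)=\Gamma(x+1)e^xx^{-x}.$$
The inequality holds because $w$ is increasing: the digamma function at $x+1$ exceeds $\log x$. The number $\nu$ of cycles satisfies $Ex^\nu=\prod_{i\le n}(1+(x-1)/i)$. Thus
$$Ee^{\lambda\Gamma_n}\le\frac1\eta\prod_{i\le n}\Big(1+\frac\lambda{\eta i}\Big)\le\exp\Big(\frac\lambda\eta(2+\log n)\Big).$$
Put $\kappa=4+\log(nm)$. For $c>\kappa$, Markov's inequality with $\eta=\sqrt{\kappa/c}$ gives $P(\Lambda>c)\le\exp(-(\sqrt c-\sqrt\kappa)^2)$. This is (2). $\square$

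## 5. The uniform Wilks theorem: proof of Theorem 3(b)

Put $L=\log N$, $a=m/N$, $a'=n/N$ and $r=nm/N$. All constants and $O_P$ bounds in this section depend only on the bounds on $n/m$. In particular, they are uniform in $(F,G)$.

**Step 1: decomposition into level sets.** Substitute $u=rv$ in (6). Under the null, the expression maximized there is at most
$$\sum_i\log(1+av(X_i))+\sum_j\log(1-a'v(Y_j))-r(Fv-Gv).\tag{9}$$
We bound (9) over all nonincreasing $v$ with $-1/a<v<1/a'$.

Let $H=aF+a'G$. Replace each observation $Z$ by $H(Z-)+U\,H\{Z\}$, with a fresh uniform $U$, and replace $v$ by $v\circ H^{-1}$. This leaves (9) unchanged. We may therefore assume that
$$aF(t)+a'G(t)=t,\qquad0\le t\le1.$$

Let $N_X(t)$ and $N_Y(t)$ count the observations in $[0,t]$. Define
$$W=a(N_X-nF)-a'(N_Y-mG),\qquad V=a^2N_X+a'^2N_Y,$$
so that $EV(t)=rt$. For $0<s<1/a'$, put
$$\Psi_s(t)=W(t)-s\Big(\frac{a^2N_X(t)}{1+as}+\frac{a'^2N_Y(t)}{1-a's}\Big),\qquad M_s=\sup_{0\le t\le1}\Psi_s(t).$$

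Write each logarithm in (9) as the integral of its derivative. The sets $\{v>s\}$ are initial intervals, so the positive part of $v$ contributes at most $\int_0^{1/a'}M_s\,ds$. The negative part has the same form, with the samples interchanged and $[0,1]$ reflected. Denote its suprema by $M_s^-$. Then
$$\Lambda\le\bar\Lambda:=\int_0^{1/a'}M_s\,ds+\int_0^{1/a}M_s^-\,ds.\tag{10}$$

**Step 2: extreme levels are negligible.** Let $R=|N_X-nF|+|N_Y-mG|$. It bounds both $|W(t)|$ and $|V(t)-rt|$. We claim that
$$E\sup_t\,(R(t)-\delta rt)\le C/\delta,\qquad0<\delta\le1.\tag{11}$$

Take $n$ uniform points in $[0,n]$, and let $\xi(x)$ be the number in $[0,x]$ minus $x$. The process $\xi(x)/x$ is a reverse martingale, and $E\xi(y)^4\le4y^2$ for $y\ge1$. Doob's inequality gives $E\sup_{y\le x\le2y\wedge n}|\xi(x)|^4\le Cy^2$. Hence
$$E\sup_{y\le x\le2y\wedge n}(|\xi(x)|-\delta x)_+\le C\min\{\sqrt y,\ \delta^{-3}y^{-1}\}.$$
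The sum over $y=1,2,4,\dots$ is at most $C/\delta$, and the range $x\le1$ contributes at most $2$. Apply this to both samples and use $nF(t)+mG(t)\le Crt$ to obtain (11).

Taking $\delta=r^{-1/2}$ gives $E\sup R\le C\sqrt r$. For $s\le1$,
$$\Psi_s(t)\le W(t)-\tfrac s2V(t)\le\tfrac32R(t)-\tfrac s2rt.\tag{12}$$
Also, $M_s$ is nonnegative and nonincreasing in $s$. It follows that $EM_s\le C\min(\sqrt r,1/s)$. Set
$$s_0=(\log L)/\sqrt r,\qquad s_1=1/L.$$
The levels outside $[s_0,s_1]$ contribute $O_P(\log L)$ to (10).

**Step 3: Brownian approximation.** By the Komlós–Major–Tusnády theorem [13], we may take independent Brownian motions $\mathsf B_1,\mathsf B_2$ such that, uniformly in $t$,
$$N_X(t)-nF(t)=\sqrt n\,\big[\mathsf B_1(F(t))-F(t)\mathsf B_1(1)\big]+O_P(L),$$
and similarly for the second sample. The process
$$\mathsf B(t)=\sqrt a\,\mathsf B_1(F(t))-\sqrt{a'}\,\mathsf B_2(G(t))$$
is a standard Brownian motion on $[0,1]$.

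Use $F(t),G(t)\le Ct$, and (11) with $\delta=1/L$. They give a random variable $\zeta=O_P(1)$ such that, for all $t$ and all $s\in[s_0,s_1]$,
$$\big|\Psi_s(t)-\sqrt r\,\mathsf B(t)+srt\big|\le\epsilon_s\,rt+\zeta L,\qquad\epsilon_s=Cs/L+\zeta/\sqrt r.\tag{13}$$

Put $\tilde{\mathsf B}(\tau)=\sqrt r\,\mathsf B(\tau/r)$ for $\tau\le r/2$, and continue it with fresh independent Brownian increments. Let
$$\mu(s)=\sup_{\tau\ge0}\big(\tilde{\mathsf B}(\tau)-s\tau\big).$$
This variable is exponential with mean $1/(2s)$.

With probability tending to one, the following hold simultaneously for all $s\in[s_0,s_1]$:

- $\epsilon_s\le s/2$;
- $\Psi_s(t)<0$ for all $t\ge\frac12$, by (12);
- $\tilde{\mathsf B}(\tau)<s_0\tau/2$ for all $\tau\ge r/2$, since $s_0\sqrt r\to\infty$.

On this event, (13) gives
$$\mu(s+\epsilon_s)-\zeta L\le M_s\le\mu(s-\epsilon_s)+\zeta L.$$
Integrating and changing variables,
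$$\frac1{1+C/L}\int_{2s_0}^{s_1}\mu-\zeta\ \le\ \int_{s_0}^{s_1}M_s\,ds\ \le\ \frac1{1-C/L}\int_{s_0/2}^{s_1}\mu+\zeta.$$
Since $E\mu(s)=1/(2s)$, Step 2 now yields
$$\int_0^{1/a'}M_s\,ds=\int_{N^{-1/2}}^1\mu(s)\,ds+O_P(\log L).\tag{14}$$

The same argument applies to $M^-$, with the Brownian motion $\mathsf B(1-t)-\mathsf B(1)$. The two constructions use the increments of $\mathsf B$ on opposite halves of $[0,1]$. So the two resulting copies of $\mu$ are independent.

**Step 4: the limit law.** We use Groeneboom's description [8] of the concave majorant of Brownian motion on $[0,\infty)$. The slopes $\sigma_i$ of its faces form a Poisson process of intensity $d\sigma/\sigma$ on $(0,\infty)$. The face lengths are $Z_i^2/\sigma_i^2$, where the $Z_i$ are independent standard normal marks. Hence $\mu(s)=\sum_i(\sigma_i-s)_+Z_i^2/\sigma_i^2$. With $y=N^{-1/2}$,
$$\int_y^1\mu=\sum_iZ_i^2\,g(\sigma_i),\qquad g(\sigma)=\frac{(\sigma-y)_+^2-(\sigma-1)_+^2}{2\sigma^2}.$$

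The function $g$ vanishes below $y$. It satisfies $|g-\frac12|\le y/\sigma$ on $[y,1]$, and $0\le g\le1/\sigma$ above $1$. Therefore $\int|g-\frac12\mathbf 1_{[y,1]}|\,d\sigma/\sigma\le2$. The number of slopes in $[y,1]$ is Poisson with mean $L/2$.

Adding the two independent contributions from (14), we find
$$2\bar\Lambda=\sum_{i\le\nu}Z_i^2+O_P(\log L),$$
where $\nu$ is Poisson with mean $L$ and is independent of the $Z_i$. This compound Poisson sum has mean $L$ and variance $3L$, and it is asymptotically normal. With (10), this proves the upper bound in Theorem 3(b).

**Step 5: the bound is attained.** By Lemma 7, it suffices to take $k=1$ and $F=G$ uniform on $[0,1]$. Then $\Psi_s$ is a step function. Let $t_s$ be its smallest maximizer on $[0,\frac12)$. For $s<s'$, the difference $\Psi_s-\Psi_{s'}$ is nondecreasing in $t$, so $t_{s'}\le t_s$.

Put $v_+=\int_0^1\mathbf 1_{[0,t_s]}\,ds$. Construct $v_-$ on $(\frac12,1]$ in the same way from the reflected process. The function $v=v_+-v_-$ is nonincreasing with values in $[-1,1]$. On the data it agrees with a member of $\mathcal V_1$ with the same bounds.

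By Step 3, with probability tending to one, the level sets of $v$ attain $M_s$ and $M_s^-$ for almost all $s\in[s_0,s_1]$. The remaining levels contribute nonnegative amounts to (9). Since $F=G$, formula (6) and Step 2 give $\Lambda\ge\bar\Lambda-O_P(\log L)$. $\square$

## 6. Matched pairs: proof of Theorem 3(c)

**Upper bound.** Normalize $v$ in (7) to take values in $[0,1]$, and put
$$g(x,y)=\sqrt{1+v(x)-v(y)}-1.$$
Then $|g|\le1$, and a null law $P$ satisfies $2Pg+Pg^2\le0$. Let $S(g)=\sum_i(g(X_i,Y_i)-Pg)$. The sum in (7) is at most
$$2\sum_ig(X_i,Y_i)\le2S(g)-nPg^2.\tag{15}$$

We use two results from [18]. By Theorem 2.7.5 there, the monotone functions into $[0,1]$ have $L^2$ bracketing entropy at most $C/\varepsilon$, under every law. By Lemma 3.4.2, a class with $|g|\le1$ and $Pg^2<\delta^2$ satisfies
$$E\sup|S(g)|\le C\sqrt n\,\mathcal J\Big(1+\frac{\mathcal J}{\delta^2\sqrt n}\Big),\qquad\mathcal J=\int_0^\delta\sqrt{1+\log N_{[\,]}(\varepsilon)}\,d\varepsilon.$$

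The quantity $g+1$ is the Euclidean norm of $(\sqrt{v(x)},\sqrt{1-v(y)})$. This norm is increasing and 1-Lipschitz in its nonnegative arguments. So our class also has bracketing entropy at most $C/\varepsilon$. It follows that
$$E\sup_{Pg^2<\delta^2}|S(g)|\le C\sqrt{n\delta}$$
for $n^{-1/3}\le\delta\le2$. The bound extends to larger $\delta$ because $|g|\le1$.

Let $t\ge n^{1/3}$. Split the class according to the integer $j\ge0$ with $2^jt\le t+nPg^2<2^{j+1}t$. By (15) and Markov's inequality,
$$P(\Lambda>t)\le C\sum_{j\ge0}\frac{\sqrt n\,(2^{j+1}t/n)^{1/4}}{2^jt}\le Cn^{1/4}t^{-3/4}.$$
This gives the upper bound on $c_\alpha$.

**Lower bound.** By Lemma 7, take $k=1$. Put $d=\lfloor n^{1/3}\rfloor$. Let $(X,Y)$ be uniform on the $2d$ points $(2j-1,2j)$ and $(2j,2j-1)$, for $1\le j\le d$. The marginals are equal.

Let $S_j$ be the number of observations at $(2j-1,2j)$ minus the number at $(2j,2j-1)$. It is symmetric, with $ES_j^2=n/d$ and $ES_j^4\le4(n/d)^2$. Hölder's inequality gives $E(S_j)_+\ge\frac14\sqrt{n/d}$. By the Efron–Stein inequality, $\sum_j(S_j)_+$ has variance at most $2n$. Hence $\sum_j(S_j)_+\ge\frac15\sqrt{nd}$ with probability tending to one.

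Let $v$ drop by $\delta=\frac1{10}\sqrt{d/n}$ on each interval $[2j-1,2j]$ with $S_j>0$, and be constant elsewhere. Its total drop is at most $\frac1{10}$. Since $\log(1+z)\ge z-z^2$ for $|z|\le\frac12$, formula (7) gives, with probability tending to one,
$$\Lambda\ge\delta\sum_j(S_j)_+-n\delta^2\ge d/100.\qquad\square$$

## 7. Proof of Theorem 4

### Part (a)

Apply the given test to $M=\lfloor n/n_0\rfloor$ disjoint batches. Reject if the average outcome exceeds $(\alpha+1-\beta)/2$. By Hoeffding's inequality, both the level of the new test and its type II error at $Q$ are at most $\exp(-M(1-\alpha-\beta)^2/2)$.

By Theorem 3, the condition of Theorem 2(a) with $\pi=\frac12$ holds once $M\ge C'\log(2n)$ for independent samples, or $M\ge C'n^{1/3}$ for pairs. Take $C'$ large enough that the type II error is also below $\min(\beta,\frac12)$. Theorem 2(a) then transfers this power to the likelihood ratio test. For large $C$, the stated conditions on $n$ imply these conditions on $M$. $\square$

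### Part (b)

We hide many small violations among strict inequalities by matching moments. This idea is used for the Gaussian orthant in [4].

**The laws.** Fix an integer $p>1/\varepsilon$. Choose $d$ and a probability vector $(w_j)_{j\le d}$ as follows.

- For independent samples, $d=\lfloor\log_4n\rfloor$ and $w_j$ is proportional to $4^{-j}$.
- For pairs, $d=\lfloor n^{1/3}\rfloor$ and $w_j=1/d$.

In both cases $nw_j\ge1$. Take points $0<x_d<x_d'<\dots<x_1<x_1'$, and call $\{x_j,x_j'\}$ block $j$. For $\xi\in[-p,1]^d$, put
$$s=d^{-1/(2p)},\qquad\theta_j=s\xi_j/\sqrt{nw_j}.$$
For large $n$ we have $|\theta_j|\le1$.

Under $Q_\xi$, the variable $X$ falls in block $j$ with probability $w_j$. Given this, it equals $x_j$ with probability $(1+\theta_j)/2$. For independent samples, $Y$ has the law obtained by setting $\theta=0$. For pairs, $Y$ is the other point in the block of $X$. If all $\xi_j\le0$, then $F\succeq_1G$, so $Q_\xi$ is a null law.

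Let $\nu_0$ put mass $2^{-p}\binom{p+1}i$ at $1-i$ for each odd $i\in\{0,\dots,p+1\}$. Define $\nu_1$ in the same way with even $i$. These probability measures have equal moments up to order $p$. The measure $\nu_0$ is supported on $[-p,0]$ and has $\nu_0\{0\}\ge2^{-p}$, while $\nu_1\{1\}=2^{-p}$. Draw the $\xi_j$ independently, either all from $\nu_0$ or all from $\nu_1$.

**The two mixtures are indistinguishable.** Condition on the block labels of the $X_i$, whose law does not depend on $\xi$. If block $j$ contains $N_j$ observations, record their positions as signs $\sigma_i=\pm1$. Relative to uniform signs, the two mixture densities for this block are
$$f_\iota=E_{\nu_\iota}\prod_{i\le N_j}(1+\theta_j\sigma_i),\qquad\iota=0,1.$$
We have $f_0\ge2^{-p}$. By Parseval's identity and the matching moments, the $\chi^2$ divergence of $f_1$ from $f_0$ is at most
$$2^{p+2}\sum_{l>p}\binom{N_j}l\Big(\frac{p^2s^2}{nw_j}\Big)^l.$$
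Since $E\binom{N_j}l\le(nw_j)^l/l!$, the expectation of this bound is $O(s^{2p+2})$.

Kullback–Leibler divergence is at most $\chi^2$ divergence, and it adds over the conditionally independent blocks. So the divergence between the full mixtures is $O(ds^{2p+2})=O(s^2)$, which tends to $0$. By Pinsker's inequality, every level-$\alpha$ test has average power at most $\alpha+o(1)$ under $\nu_1$.

With $\nu_1$-probability tending to one, the set $I=\{j:\xi_j=1\}$ has at least $2^{-p-1}d$ elements. So, for large $n$, there is a $\xi$ with this property at which the given test has power at most $\alpha+\varepsilon$.

**Each such alternative is easy to detect when it is known.** Put $v=\sum_{j\in I}\theta_j\mathbf 1\{x<x_j'\}$ and $\mu=ds^2/n$. In both designs,
$$0\le v\le2s,\qquad E[v(X)-v(Y)]\ge2^{-p-2}\mu,\qquad E[v(X)-v(Y)]^2\le8\mu.$$
Indeed, each $j\in I$ contributes at least $w_j\theta_j^2/2=s^2/(2n)$ to the mean. For independent samples, a geometric sum gives $v\le2s/\sqrt{nw_j}$ on block $j$. For pairs, $|v(X)-v(Y)|\le s\sqrt{d/n}$ and $v\le sd^{3/2}n^{-1/2}\le s$.

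As in Lemma 7, we can choose the points in advance so widely spaced that replacing each indicator by $h_{x_j'}$ preserves these bounds, with $2^{-p-3}$ in place of $2^{-p-2}$ and $9$ in place of $8$. One choice works for all of the finitely many $\xi$. Make this replacement.

Let $\eta=2^{-p-3}/36$ and $Z_i=\eta(v(X_i)-v(Y_i))$. Then $|Z_i|\le\frac12$ always, and $EZ_i\le0$ under every null law. So the test that rejects when $\prod_{i\le n_0}(1+Z_i)\ge1/\varepsilon$ has level $\varepsilon$. Under $Q_\xi$,
$$E(1+Z_i)^{-1}\le1-EZ_i+2EZ_i^2\le1-18\eta^2\mu.$$
By Markov's inequality, the type II error is at most $\varepsilon^{-1}\exp(-18\eta^2\mu n_0)$. This is at most $\varepsilon$ for some $n_0=O(1/\mu)=O(n/d^{1-1/p})$. Since $p>1/\varepsilon$, this gives both stated bounds on $n_0$ for large $n$. $\square$
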